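\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{A reciprocity law for Fishburn numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By work of Andrews, Sellers, Garvan and Straub, the Fishburn numbers
$\xi(pm-j)$ are divisible by the prime $p$ as long as $j$ stays below an
explicit bound $j(p)$. We determine what happens at the bound. Modulo $p$, the
number $\xi(p-j(p))$ is either zero or a square root of $1-24j(p)$, according
to the position of a root of a quadratic congruence in the interval $(0,p)$.
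We prove that $p$ divides $\xi(pm-j(p))$ for exactly one third of all primes
if $m=1$, for no prime if $m=2$, and for a set of primes of density zero if
$m\geq3$. The reciprocity law and the density theorem extend to every element
of the Habiro ring that satisfies a strange identity.
\end{abstract}

\section{Introduction and main results}

The number $\xi(n)$ of interval orders on $n$ unlabeled points is called the
$n$th Fishburn number. Its generating function is
\[
  \sum_{n\geq0}\xi(n)q^n=F(1-q),\qquad F(q)=\sum_{n\geq0}(q;q)_n,
\]
where $(q;q)_n=(1-q)\cdots(1-q^n)$. The series $F$ was introduced by
M.~Kontsevich and studied by D.~Zagier \cite{zagier}, and it is a basic example
of a quantum modular form.

For a prime $p\geq5$, let $j(p)$ be the least positive integer $j$ such that
$1-24j$ is a nonzero square modulo $p$. Clearly, $j(p)\leq p$. The congruences
found by G.~Andrews and J.~Sellers, and completed by F.~Garvan and A.~Straub,
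can be stated as follows.

\begin{theorem}[\cite{as,garvan,straub}]\label{thm:known}
Let $p\geq5$ be a prime. If $1\leq j<j(p)$, then
$\xi(p^\lambda m-j)\equiv0\pmod{p^\lambda}$ for all $m,\lambda\geq1$.
\end{theorem}

Similar congruences have been proved for many other quantum modular forms
\cite{gkr,akl,bijaoui,goswami}. They arise because the exponents of a theta
function miss certain residue classes, and they give no information on the
remaining classes. Straub \cite{straub} conjectured that, up to the Chinese
Remainder Theorem, Theorem~\ref{thm:known} accounts for all congruences for
$\xi(n)$ along arithmetic progressions. It is then natural to expect that the
first numbers not covered, $\xi(pm-j(p))$, behave like random residues as $p$
varies.

For $m=1$ this is false. These numbers obey an exact law, which involves the
size of a residue, as does Gauss's lemma.

\begin{theorem}\label{thm:law}
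Let $p\geq5$ be a prime, $j=j(p)$, and $N=p^\lambda$ with $\lambda\geq1$. Let
$\nu$ be the solution of $144\nu^2\equiv1-24j\pmod N$ with $0<\nu<N/2$. Then,
modulo $p$,
\[
  \xi(N-j)\equiv
  \begin{cases}
    (-1)^j\leg{12}{N}12\nu,&\text{if }\frac1{12}<\frac{\nu}{N}<\frac5{12},\\[2pt]
    0,&\text{otherwise.}
  \end{cases}
\]
\end{theorem}

The next theorem settles, for every $m$, how often $p$ divides $\xi(pm-j(p))$.
Densities are natural densities within the primes, and ``almost all'' means
``outside a set of density zero''.

\begin{theorem}\label{thm:fish}
Let $p$ range over the primes $p\geq5$.
\begin{enumerate}
\item[(a)] The primes with $p\mid\xi(p-j(p))$ have density $1/3$. Along the
other primes, $\xi(p-j(p))/p$ is equidistributed modulo $1$.
\item[(b)] There is no prime with $p\mid\xi(2p-j(p))$.
\item[(c)] For almost all $p$, none of the numbers $\xi(pm-j(p))$ with
$2\leq m\leq(\log p)^{1/5}$ is divisible by $p$.
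\end{enumerate}
\end{theorem}

The proof shows that the proportion in (a) is $1/3$ within every coprime
residue class. Thus, unlike the divisibility in Theorem~\ref{thm:known}, it is
not governed by Legendre symbols.

\begin{example}
For $p=13$ we have $j=1$ and $\nu=4$, and for $p=23$ we have $j=6$ and
$\nu=7$. In agreement with Theorem~\ref{thm:law},
\[
  \xi(12)=10886503\equiv-48\pmod{13},\quad
  \xi(17)=810925547354\equiv84\pmod{23}.
\]
For $p=43$ we have $j=3$ and $\nu=1$, so that $43\mid\xi(40)$. For $p=59$ we
have $j=1$ and $\nu=29$, so that $59\mid\xi(58)$. By
Theorem~\ref{thm:fish}(b), neither divisibility continues along its
progression modulo $p$.
\end{example}

\begin{example}
Combining the above with Theorem~\ref{thm:known}, we find that
\[
  \xi(p^\lambda-1)^3+23\,\xi(p^\lambda-1)\equiv0\pmod p
\]
for all primes $p\geq5$ and all $\lambda\geq1$. The family of congruences
$\xi(pm-1)\equiv0\pmod p$ holds for half of the primes, and it holds exactly
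when $p$ divides the single number $\xi(2p-1)$. In contrast, $p$ divides
$\xi(p-1)$ for two thirds of the primes, by Theorem~\ref{thm:density} below.
\end{example}

We prove these results for a general class of series, essentially the one
considered by S.~Ahlgren, B.~Kim and J.~Lovejoy \cite{akl}. Let
\[
  f(q)=\sum_{n\geq0}(q;q)_nf_n(q),\qquad f_n(q)\in\mathbb Z[q,q^{-1}],
\]
be an element of the Habiro ring. It has a formal Taylor expansion at every
root of unity. Let $\kappa\in\{0,1\}$, and let $\chi:\mathbb Z\to\mathbb Z$ be
a nonzero function with period $M$ and mean value zero, such that
$\chi(-n)=(-1)^{\kappa+1}\chi(n)$. Let $a$ and $b>0$ be integers such that
$x_n=(n^2-a)/b$ is an integer whenever $\chi(n)\neq0$. We assume throughout
that $f$ satisfies the \emph{strange identity}
\begin{equation}\label{eq:strange}
  -\frac12\sum_{n\geq1}n^\kappa\chi(n)(\zeta e^{-t})^{x_n}\sim f(\zeta e^{-t})
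  \qquad(t\to0^+)
\end{equation}
to all orders in $t$, for every root of unity $\zeta$. Zagier \cite{zagier}
proved this for $f=F$, with $\kappa=1$, $\chi=\leg{12}{\cdot}$, $M=12$, $a=1$
and $b=24$. Further examples come from torus knots \cite{hikami,bijaoui}.

Extending the notation of \cite{straub}, for integers $r\neq0$ and $s$ we put
\[
  \sum_{n\geq0}\xi^f_{r,s}(n)q^n=(1-q)^sf((1-q)^r).
\]
To these data we attach the polynomial
\[
  g(x)=Ax^2+B,\qquad A=rM^2,\quad B=b(s+1)-ra,
\]
and, for $w$ coprime to $M$ and $0\leq h<M$, the rational function
\[
  R_{w,h}(z)=\sum_{n\geq-h}\chi(wn)z^n
  =\frac1{1-z^M}\sum_{n=-h}^{M-1-h}\chi(wn)z^n.
\]
Since $\chi$ has mean value zero, $R_{w,h}$ is regular at $z=1$. Its order of
vanishing there is denoted by $\rho(w,h)$, and $0\leq\rho(w,h)\leq M-2$. Our
main results are the following two theorems.

\begin{theorem}\label{thm:general}
Let $p$ be a prime with $p\nmid2bAB$, let $N=p^\lambda$ with $\lambda\geq1$,
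and let $1\leq m\leq p$. If $g$ has no root modulo $p$, then
$p\mid\xi^f_{r,s}(Nm-1)$. Otherwise, let $0<\nu<N$ be a root of $g$ modulo $N$,
and let $h=\lfloor M\nu/N\rfloor$. Then, modulo $p$,
\begin{equation}\label{eq:law}
  \xi^f_{r,s}(Nm-1)\equiv-(M\nu)^\kappa\,[q^{m-1}]\,
  (1-q)^{\frac{g(\nu)}{bN}-1}R_{N,h}\bigl((1-q)^{\frac{2rM\nu}{b}}\bigr).
\end{equation}
\end{theorem}

The first assertion is the known kind of congruence; the second is new.

\begin{theorem}\label{thm:density}
Suppose that $g$ is irreducible over $\mathbb Q$.
\begin{enumerate}
\item[(a)] For almost all primes $p$, the following holds for every root
$0<\nu<p$ of $g$ modulo $p$ and all $1\leq m\leq(\log p)^{1/5}$:
\[
  p\mid\xi^f_{r,s}(pm-1)\quad\Longleftrightarrow\quad
  m\leq\rho(p,\lfloor M\nu/p\rfloor).
\]
\item[(b)] Let $H$ be the set of classes modulo $M$ that contain infinitely
many primes modulo which $g$ has a root. For every $m\geq1$, the primes with
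$p\mid\xi^f_{r,s}(pm-1)$ have density
\[
  \frac12+\frac{\#\{(w,h):w\in H,\ 0\leq h<M,\ \rho(w,h)\geq m\}}{2M|H|}.
\]
In particular, the density is $1/2$ for all $m\geq M-1$.
\end{enumerate}
\end{theorem}

\begin{example}
K.~Hikami's series for the torus knot $T(2,5)$,
\[
  f(q)=\sum_{n\geq0}(q;q)_n\sum_{k=0}^nq^{k(k+1)}\binom nk_q,
\]
satisfies \eqref{eq:strange} with $\kappa=1$, $M=20$, $a=9$ and $b=40$, where
$\chi(\pm3)=1$, $\chi(\pm7)=-1$, and $\chi$ vanishes on the other classes
\cite{hikami,akl}. For $(r,s)=(1,0)$ we get $g(x)=400x^2+31$ and
$H=(\mathbb Z/20\mathbb Z)^\times$. One has $\rho(w,h)=1$ for twelve values of
$h$ if $w\equiv\pm1,\pm9$, and for four values if $w\equiv\pm3,\pm7$. In all
other cases, $\rho(w,h)=0$. Hence $p\mid\xi^f_{1,0}(pm-1)$ holds with density
$7/10$ for $m=1$, and with density $1/2$ for each $m\geq2$.
\end{example}

\begin{example}
If $g$ is reducible, the position of $\nu$ is determined by a congruence
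condition on $p$. Take $f=F$ and $(r,s)=(-1,0)$, so that $g(x)=25-144x^2$. Up
to sign, the coefficients are $1,1,1,2,5,16,61,\ldots$, which count Fishburn
matrices with entries $0$ and $1$. For $p>5$, choosing $12\nu\equiv5\pmod p$
in \eqref{eq:law} gives, modulo $p$,
\[
  \xi^F_{-1,0}(p-1)\equiv
  \begin{cases}
    5,&\text{if }p\equiv1\pmod3,\\
    0,&\text{if }p\equiv2\pmod3.
  \end{cases}
\]
\end{example}

Theorem~\ref{thm:general} is proved by dissecting $f$. This is the method of
\cite{as,garvan,akl}, applied to the residue classes on which the dissection
does not vanish. For $m=1$, the densities then follow from the
equidistribution theorem of Duke, Friedlander, Iwaniec and T\'oth, which is
recalled in Section~\ref{sec:prelim}.

For $m\geq2$, the right-hand side of \eqref{eq:law} also involves $g(\nu)/p$
modulo $p$, that is, the second $p$-adic digit of a root of $g$. The
equidistribution theorem does not control this quantity. We show that it
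almost never satisfies a given algebraic equation.

\begin{theorem}\label{thm:digit}
Let $g(x)=Ax^2+B\in\mathbb Z[x]$ be irreducible of degree two. Let $X$ be
large, let $d\geq1$, and let $G\in\mathbb Z[y]$ be nonzero, with degree at
most $d$ and coefficients bounded in absolute value by $X^{1/5}$. The number
of primes $X<p\leq2X$ such that
\[
  p\mid g(\nu)\quad\text{and}\quad p\mid G\bigl(g(\nu)/p\bigr)
\]
for some $0<\nu<p$ is $O\bigl(dX(\log\log X)^6/(\log X)^{3/2}\bigr)$. The
implied constant depends only on $g$.
\end{theorem}

All proofs are given in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

Let $C:\mathbb Z\to\mathbb C$ have period $W$ and mean value zero, and let
$n_0\in\mathbb Z$. Then $R(z)=\sum_{n\geq n_0}C(n)z^n$ is a Laurent polynomial
divided by $1+z+\cdots+z^{W-1}$. For a polynomial $P$, we define the Abel sum
\[
  \sumstar_{n\geq n_0}C(n)P(n)=\lim_{z\to1^-}\sum_{n\geq n_0}C(n)P(n)z^n
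  =P\Bigl(z\frac d{dz}\Bigr)R(z)\Big|_{z=1}.
\]
The series $\sum_{n<n_0}C(n)z^n$ converges to $-R(z)$ for $|z|>1$. Defining
the Abel sum over $n<n_0$ by letting $z\to1^+$, we therefore have
\begin{equation}\label{eq:reflect}
  \sumstar_{n<n_0}C(n)P(n)=-\sumstar_{n\geq n_0}C(n)P(n).
\end{equation}
The Abel sums $\mu_k$ of $C(n)n^k$ over $n\geq n_0$ satisfy
\begin{equation}\label{eq:moments}
  R(e^t)=\sum_{k\geq0}\mu_k\frac{t^k}{k!}.
\end{equation}
Hence $|\mu_k|\leq c^{k+1}k!$ for some $c=c(C,n_0)$. If $C$ is integer valued,
the shape of $R$ shows that
\begin{equation}\label{eq:integral}
  W^{k+1}\mu_k\in\mathbb Z.
\end{equation}

The following lemma is standard; see \cite{lz} for $\kappa=0$ and
\cite{zagier,akl} for $\kappa=1$. It is usually stated with the Dirichlet
series $L(s,C)$, whose value at $s=-k$ is the Abel sum of $C(n)n^k$ over
$n\geq1$ \cite{lz}.

\begin{lemma}\label{lem:asymp}
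Let $C$ be periodic with mean value zero, and let $\kappa\in\{0,1\}$. As
$t\to0^+$,
\[
  \sum_{n\geq1}n^\kappa C(n)e^{-n^2t}\sim
  \sum_{k\geq0}\frac{(-t)^k}{k!}\sumstar_{n\geq1}C(n)n^{2k+\kappa}.
\]
\end{lemma}

The next result is due to Duke, Friedlander and Iwaniec for negative
discriminants, and to T\'oth for positive ones.

\begin{theorem}[\cite{dfi,toth}]\label{thm:dfi}
Let $g\in\mathbb Z[x]$ be an irreducible quadratic polynomial, and let
$I\subseteq[0,1]$ be an interval. The number of pairs $(p,\nu)$ with $p\leq X$
prime, $0\leq\nu<p$, $p\mid g(\nu)$ and $\nu/p\in I$ is $(|I|+o(1))\pi(X)$.
\end{theorem}

We also need two classical estimates. Let $D$ be an integer that is not a
square. By Brun's sieve \cite{hr},
\begin{equation}\label{eq:sieve}
  \#\bigl\{1\leq n\leq Y:\ \textstyle\leg D\ell\neq-1
  \text{ for all odd primes }\ell\mid n\bigr\}\ll_D\displaystyle
  \frac Y{\sqrt{\log Y}}.
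\end{equation}
With $\tau$ the divisor function, we have \cite{erdos}
\begin{equation}\label{eq:divisor}
  \sum_{|n|\leq Y}\tau(|n^2-D|)\ll_DY\log Y.
\end{equation}

\section{Proofs}\label{sec:proofs}

We start with two lemmas. The first restates \eqref{eq:strange} in terms of
dissections. For $f=F$ and prime moduli, an equivalent formula appears in
\cite[Section~3]{garvan}.

\begin{lemma}\label{lem:dissect}
Let $N\geq1$ be coprime to $bM$, let $m\geq1$, and write
\begin{equation}\label{eq:trunc}
  \sum_{n=0}^{Nm-1}(q;q)_nf_n(q)=\sum_{x\in\mathbb Z}c_xq^x.
\end{equation}
For every integer $i$ and every polynomial $P$ of degree less than $m$,
\[
  \sum_{x\equiv i\ (N)}c_xP(x)
  =-\frac12\sumstar_{\substack{n\geq1\\x_n\equiv i\ (N)}}n^\kappa\chi(n)P(x_n).
\]
\end{lemma}

\begin{proof}
Let $\zeta^N=1$. For $n\geq Nm$, the product $(q;q)_n$ vanishes to order at
least $m$ at $\zeta$. For $k<m$, the coefficient of $(-t)^k/k!$ in
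$f(\zeta e^{-t})$ is therefore $\sum_xc_x\zeta^xx^k$.

On the support of $\chi$, the number $\zeta^{x_n}$ depends only on $n$ modulo
$N$. Since $N$ is coprime to $M$, the periodic function
$C(n)=\chi(n)\zeta^{x_n}$ has mean value zero. We apply Lemma~\ref{lem:asymp}
with $t/b$ in place of $t$, multiply by $e^{at/b}$, and compare with
\eqref{eq:strange}. This gives
\[
  \sum_xc_x\zeta^xx^k=-\frac12\sumstar_{n\geq1}n^\kappa\chi(n)\zeta^{x_n}x_n^k
  \qquad(k<m).
\]
Now multiply by $\zeta^{-i}$ and average over $\zeta$.
\end{proof}

The second lemma is the version of Theorem~\ref{thm:dfi} for primes in a
residue class. It follows formally from that theorem.

\begin{lemma}\label{lem:ap}
Let $g(x)=Ax^2+B$ be irreducible, let $w$ be coprime to $W\geq1$, and let
$I\subseteq[0,1]$ be an interval. Let $\mathcal S$ be the set of pairs
$(p,\nu)$ with $p\leq X$ prime, $p\equiv w\pmod W$, $0\leq\nu<p$ and
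$p\mid g(\nu)$. The number of pairs in $\mathcal S$ with $\nu/p\in I$ is
$|I|\cdot\#\mathcal S+o(\pi(X))$.
\end{lemma}

\begin{proof}
Let $u\neq0$ and $k$ be integers. The polynomial $A(Wx-k)^2+Bu^2W^2$ is
irreducible. Modulo a large prime $p$, its roots are $u\nu+k\overline W$,
where $\nu$ runs over the roots of $g$ and $W\overline W\equiv1\pmod p$. If
$p\bar p\equiv1\pmod W$, then $\overline W/p+\bar p/W\equiv1/(pW)$ modulo $1$.
Theorem~\ref{thm:dfi} thus implies
\[
  \sum_{p\leq X}\ \sum_{g(\nu)\equiv0\ (p)}
  \exp\Bigl(2\pi i\Bigl(\frac{u\nu}p-\frac{k\bar p}W\Bigr)\Bigr)=o(\pi(X)).
\]
Linear combinations over $k$ modulo $W$ isolate the class $p\equiv w$, and
Weyl's criterion completes the proof.
\end{proof}

We turn to the reciprocity law.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Put
\[
  E(x)=[q^{m-1}](1-q)^{x-1}=\frac1{(m-1)!}\prod_{i=1}^{m-1}(i-x).
\]
This polynomial has degree $m-1$, and its coefficients are $p$-integral
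because $m\leq p$. If $k=k_0+Nk_1$ is an integer with $0\leq k_0<N$, then
$(1-q)^k\equiv(1-q)^{k_0}(1-q^N)^{k_1}$ modulo $p$. As $N$ is odd, it follows
that, modulo $p$,
\[
  [q^{Nm-1}](1-q)^k\equiv
  \begin{cases}
    E((k+1)/N),&\text{if }N\mid k+1,\\
    0,&\text{otherwise.}
  \end{cases}
\]

Substituting $(1-q)^r$ for $q$ in $(q;q)_n$ gives a multiple of $q^n$. We may
therefore compute $\xi^f_{r,s}(Nm-1)$ from the truncation \eqref{eq:trunc}.
Since $p\nmid r$ and $rx_n+s+1=(rn^2+B)/b$, Lemma~\ref{lem:dissect} yields
\begin{align*}
  \xi^f_{r,s}(Nm-1)
  &\equiv\sum_{N\mid rx+s+1}c_xE\Bigl(\frac{rx+s+1}N\Bigr)\pmod p\\
  &=-\frac12\sumstar_{\substack{n\geq1\\N\mid rn^2+B}}
  n^\kappa\chi(n)E\Bigl(\frac{rn^2+B}{bN}\Bigr).
\end{align*}
If $g$ has no root modulo $p$, the last sum is empty.

Otherwise, the sum runs over the two distinct classes $n\equiv\pm M\nu$ modulo
$N$, on each of which $\chi$ has mean value zero. The summand is an odd
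function of $n$, so the two classes contribute equally by \eqref{eq:reflect}.
Write $n=M\nu+Ny$. Then $\chi(n)=\chi(Ny)$, and $n\geq1$ is equivalent to
$y\geq-h$. We obtain
\[
  \xi^f_{r,s}(Nm-1)\equiv-\sumstar_{y\geq-h}\chi(Ny)(M\nu+Ny)^\kappa
  E\Bigl(\frac{g(\nu)/N+2rM\nu y+rNy^2}b\Bigr).
\]
The factor multiplying $\chi(Ny)$ is a polynomial in $y$ with $p$-integral
coefficients. By \eqref{eq:integral} with $W=M$, we may reduce these
coefficients modulo $p$. Hence, modulo $p$,
\begin{equation}\label{eq:abel}
  \xi^f_{r,s}(Nm-1)\equiv-(M\nu)^\kappa\sumstar_{y\geq-h}\chi(Ny)
  E\Bigl(\frac{g(\nu)/N+2rM\nu y}b\Bigr).
\end{equation}
This is \eqref{eq:law}, by \eqref{eq:moments} with $t=(2rM\nu/b)\log(1-q)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:law} and \ref{thm:fish}(b)]
Take $f=F$, $r=1$ and $s=j-1$, where $j=j(p)$. Then
$g(x)=144x^2+24j-1$ and $p\nmid2bAB$. By Theorem~\ref{thm:known},
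\begin{equation}\label{eq:shift}
\begin{split}
  \xi^F_{1,j-1}(Nm-1)&=\sum_{i=0}^{j-1}(-1)^i\binom{j-1}i\xi(Nm-1-i)\\
  &\equiv(-1)^{j-1}\xi(Nm-j)\pmod p.
\end{split}
\end{equation}
We have $R_{N,h}=\chi(N)R_h$, where $R_h=R_{1,h}$. Since $0<\nu<N/2$, only
$0\leq h\leq5$ occurs, and
\[
  R_0=\frac{z-z^5}{1+z^6},\qquad
  R_1=\cdots=R_4=\frac{z^{-1}+z}{1+z^6},\qquad
  R_5=\frac{z^{-1}-z^{-5}}{1+z^6}.
\]
In these three cases, respectively,
\begin{equation}\label{eq:values}
  (R_h(1),R_h'(1))=(0,-2),\quad(1,-3),\quad(0,2).
\end{equation}
Theorem~\ref{thm:law} now follows from \eqref{eq:law} and \eqref{eq:shift}
with $m=1$.

For $m=2$ and $N=p$, the same formulas show that $p\mid\xi(2p-j)$ if and only
if
\[
  \Bigl(\frac{g(\nu)}{24p}-1\Bigr)R_h(1)+\nu R_h'(1)\equiv0\pmod p.
\]
For $h\in\{0,5\}$, the left-hand side is $\pm2\nu\not\equiv0$. For
$1\leq h\leq4$, the condition says that $g(\nu)-24p-72\nu p=kp^2$ for some
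integer $k$, that is,
\[
  -kp^2=72\nu(p-2\nu)+24(p-j)+1.
\]
As $p^2\equiv1\pmod{24}$, this forces $-k\equiv1\pmod{24}$. However,
$p/12<\nu<5p/12$ implies $5p^2<72\nu(p-2\nu)\leq9p^2$, and we also have
$0<24(p-j)+1<5p^2$. Thus $5<-k<14$, a contradiction.
\end{proof}

The next proof uses the classical correspondence between roots of quadratic
congruences and binary quadratic forms, as in \cite{hooley}, together with
basic facts on continued fractions \cite{khinchin}. The idea is that $\nu/p$
almost always has a partial quotient of size nearly $\log p$. This makes $p$
a divisor of one of a list of integers that is much shorter than the list of
primes.

\begin{proof}[Proof of Theorem~\ref{thm:digit}]
Put $D=-AB$, which is not a square, and
\[
  Z=X^{1/5},\qquad T=\Bigl\lfloor\frac{\log X}{(\log\log X)^3}\Bigr\rfloor.
\]
Given $p$ and $\nu$ as in the statement, let $c=g(\nu)/p$ and
\begin{equation}\label{eq:form}
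  Q(k,l)=ck^2-2A\nu kl+Apl^2=\frac{A(k\nu-lp)^2+Bk^2}p.
\end{equation}
This integral form has discriminant $4D$, so it has no nontrivial rational
zero.

Write $\nu/p=[0;a_1,a_2,\ldots]$, with convergents $l_i/k_i$, where $k_{-1}=0$
and $k_0=1$. Whenever $k_{i+1}$ is defined, we have
\begin{equation}\label{eq:cf}
  k_{i+1}=a_{i+1}k_i+k_{i-1},\qquad|k_i\nu-l_ip|\leq p/k_{i+1}.
\end{equation}
The last denominator is $p$, so there is a least index $t$ with $k_t>Z$. We
distinguish two cases.

\medskip\noindent
\emph{Case 1: $a_{i+1}\geq T$ for some $0\leq i<t$.}
Put $(k,l)=(k_i,l_i)$, $z=k\nu-lp$ and $n=Q(k,l)$. Then $k$ and $l$ are
coprime, and \eqref{eq:form} and \eqref{eq:cf} give
\[
  0\leq l\leq k\leq Z,\qquad0<|n|\ll\frac X{(Tk)^2}.
\]
We have $np=Az^2+Bk^2$ and $\gcd(z,k)=\gcd(lp,k)=1$. Hence $n$ has no odd
prime factor $\ell$ with $\leg D\ell=-1$. As $X/(Tk)^2\geq\sqrt X$, it follows
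from \eqref{eq:sieve} that the number of possible triples $(k,l,n)$ is
\begin{equation}\label{eq:triples}
  \ll\sum_{k\leq Z}k\cdot\frac X{(Tk)^2\sqrt{\log X}}
  \ll\frac{X\sqrt{\log X}}{T^2}
  \ll\frac{X(\log\log X)^6}{(\log X)^{3/2}}.
\end{equation}

We now count the primes that give rise to a fixed triple. Consider
\[
  \gamma=k^{2d}\,G\Bigl(\frac{n+2kl\sqrt D}{k^2}\Bigr)\in\mathbb Z[\sqrt D].
\]
Since $(A\nu)^2\equiv D\pmod p$, there is a ring homomorphism
$\mathbb Z[\sqrt D]\to\mathbb F_p$ with $\sqrt D\mapsto A\nu$. By
\eqref{eq:form}, it sends $n+2kl\sqrt D$ to $ck^2$, and hence $\gamma$ to
$k^{2d}G(c)=0$. So $p$ divides the norm of $\gamma$, which has size at most
$X^{O(d)}$. If $\gamma\neq0$, there are only $O(d)$ such primes $p>X$. By
\eqref{eq:triples}, these triples contribute within the asserted bound.

If $\gamma=0$, then $n/k^2+2(l/k)\sqrt D$ is a root of $G$. This root
determines the triple, so there are at most $d$ such triples. The root and its
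conjugate have absolute value at most $1+X^{1/5}$, whence $|n|\ll X^{3/5}$.
The equation $np=Az^2+Bk^2$ then gives $|z|\ll X^{4/5}$, and $z$ determines
$p$. These triples contribute $O(dX^{4/5})$ primes.

\medskip\noindent
\emph{Case 2: $a_1,\ldots,a_t<T$.}
Then $k_i\leq Tk_{i-1}$ for $1\leq i\leq t$. Consequently,
\[
  Z<k_t\leq TZ<p,\qquad t\geq u:=\Bigl\lceil\frac{\log Z}{\log T}\Bigr\rceil.
\]

We first count the possible sequences $(a_1,\ldots,a_t)$. The real numbers
whose continued fraction begins with $[0;a_1,\ldots,a_i]$ form an interval of
length $1/(k_i(k_i+k_{i-1}))$. Within it, those with $a_{i+1}\geq T$ occupy
the proportion
\[
  \frac{k_i+k_{i-1}}{Tk_i+k_{i-1}}\geq\frac1T.
\]
So the set of numbers in $(0,1)$ with $a_1,\ldots,a_u<T$ has measure at most
$e^{-u/T}$. Up to null sets, it contains the intervals belonging to our
sequences. These intervals do not overlap, because the minimality of $t$
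prevents one sequence from being an initial segment of another. Each has
length at least $1/(2T^2Z^2)$. Hence there are at most $2T^2Z^2e^{-u/T}$
sequences.

Fix such a sequence. In the basis $(k_t,l_t)$, $(k_{t-1},l_{t-1})$ of
$\mathbb Z^2$, the form $Q$ becomes $n_1x^2+2n_2xy+n_3y^2$, with integers
satisfying $n_2^2-n_1n_3=D$. By \eqref{eq:form} and \eqref{eq:cf}, both $n_1$
and $n_3$ are $O(X/Z^2)$, and therefore so is $n_2$. By \eqref{eq:divisor},
there are $O(XZ^{-2}\log X)$ such forms. Each of them determines $Q$, and thus
$p=Q(0,1)/A$.

The number of primes in Case~2 is therefore $O(T^2e^{-u/T}X\log X)$. This is
$O(X/(\log X)^2)$, because $u/T\geq(\log\log X)^2/5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
For (a), there are only finitely many pairs $(w,h)$ with $w$ taken modulo $M$.
We fix one, and consider the large primes $p\equiv w\pmod M$ that have a root
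$\nu$ with $\lfloor M\nu/p\rfloor=h$. Let $\rho=\rho(w,h)$, and let $\mu_k$ be
the Abel sum of $\chi(wn)n^k$ over $n\geq-h$. By \eqref{eq:moments}, we have
$\mu_k=0$ for $k<\rho$, and $\mu_\rho\neq0$. Define
\[
  P_m(x,y)=M^m\sumstar_{n\geq-h}\chi(wn)\prod_{i=1}^{m-1}(bi-y-2rMxn).
\]
By \eqref{eq:integral}, $P_m$ lies in $\mathbb Z[x,y]$. Its total degree is
less than $m$, and the bound on $\mu_k$ shows that its coefficients have size
at most $(m+1)^{O(m)}$. For $m\leq p$, congruence \eqref{eq:abel} says that
\begin{equation}\label{eq:criterion}
  p\mid\xi^f_{r,s}(pm-1)\quad\Longleftrightarrow\quad
  p\mid P_m\bigl(\nu,g(\nu)/p\bigr).
\end{equation}

If $m\leq\rho$, then $P_m=0$, and the divisibility holds. Suppose that
$m>\rho$. Then $P_m$ has degree $m-1-\rho$ in $y$, with leading coefficient
\[
  (-1)^{m-1}M^m\binom{m-1}\rho\mu_\rho\,(2rMx)^\rho.
\]
Let $\pm\alpha$ be the complex roots of $g$. Since $\alpha\neq0$, the
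polynomial
\[
  G_m(y)=A^{m-1}P_m(\alpha,y)P_m(-\alpha,y)
\]
is nonzero. The product $P_m(x,y)P_m(-x,y)$ is a polynomial in $x^2$ of degree
less than $m$, and $A\alpha^2=-B$. Hence $G_m$ lies in $\mathbb Z[y]$. Its
degree is at most $2m$, and its coefficients have size at most $(m+1)^{O(m)}$.
As $A\nu^2\equiv-B\pmod p$, the divisibility in \eqref{eq:criterion} implies
that $p\mid G_m(g(\nu)/p)$.

For large $X$, Theorem~\ref{thm:digit} applies to all $G_m$ with
$\rho<m\leq(\log2X)^{1/5}$. Summing over these $m$, we find that the number of
primes in $(X,2X]$ that violate (a) is
\[
  \ll(\log X)^{2/5}\,\frac{X(\log\log X)^6}{(\log X)^{3/2}}
  =o\Bigl(\frac X{\log X}\Bigr).
\]
Summing over dyadic intervals proves (a).

For (b), the primes modulo which $g$ has no root have density $1/2$. By
Theorem~\ref{thm:general}, all but finitely many of them divide
$\xi^f_{r,s}(pm-1)$. By Dirichlet's theorem, the other primes are equally
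distributed among the classes in $H$. Here $H$ is the kernel of the quadratic
character attached to $g$ if its conductor divides $M$, and is
$(\mathbb Z/M\mathbb Z)^\times$ otherwise. Apart from finitely many, these
primes have exactly two roots $\nu$. By Lemma~\ref{lem:ap}, the pairs
$(p\bmod M,\lfloor M\nu/p\rfloor)$ are equidistributed in
$H\times\{0,\ldots,M-1\}$. The formula now follows from (a).
\end{proof}

It remains to pass from a fixed value of $j$ to $j=j(p)$.

\begin{proof}[Proof of Theorem~\ref{thm:fish}(a) and (c)]
Let $\mathcal P_j$ be the set of primes with $j(p)=j$. By quadratic
reciprocity, $\mathcal P_j$ consists, up to finitely many exceptions, of the
primes in certain residue classes modulo $\prod_{i\leq j}(24i-1)$. If $24i-1$
is prime for $k$ values of $i\leq J$, then the primes with $j(p)>J$ have
density at most $2^{-k}$. By Dirichlet's theorem, this bound tends to zero as
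$J\to\infty$. It is therefore enough to prove both statements within each
$\mathcal P_j$ of positive density.

We apply Lemma~\ref{lem:ap} to $g(x)=144x^2+24j-1$, with $W$ any multiple of
$12\prod_{i\leq j}(24i-1)$. On each class modulo $W$ belonging to
$\mathcal P_j$, the symbol $\leg{12}p$ is constant. On the same class, the
fraction $\nu/p$ of Theorem~\ref{thm:law} is equidistributed in $(0,1/2)$. It
thus lies outside $(1/12,5/12)$ for one third of the primes. For the remaining
primes, $12\nu/p$ is equidistributed in $(1,5)$, and hence modulo $1$. So (a)
follows from Theorem~\ref{thm:law}.

Finally, \eqref{eq:values} shows that $\rho(p,h)\leq1$ for $0\leq h\leq5$.
Part (c) therefore follows from Theorem~\ref{thm:density}(a), applied to the
root $\nu<p/2$, together with \eqref{eq:shift}.
\end{proof}

\section{Conclusion}

For every strange identity \eqref{eq:strange} with irreducible $g$, and for
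every $m$, we have found the density of the primes $p$ that divide the
coefficient of index $pm-1$. For the Fishburn numbers, this describes the
first residue class beyond the known congruences. Several natural questions
are not answered here.

Further classes can be reached through the identity
\[
  \xi(pm-j)=\sum_{s=0}^{j-1}(-1)^s\binom{j-1}s\xi^F_{1,s}(pm-1).
\]
For fixed $j$ and large $p$, it expresses $\xi(p-j)$ modulo $p$ in terms of
square roots of $-23,-47,\ldots,1-24j$. The density of the primes dividing
$\xi(p-j)$ thus depends on the joint distribution of the roots of several
quadratic congruences, a problem of the kind raised by Hrushovski
\cite{hrushovski}.

We also expect $\xi(pm-j(p))/p$ to be equidistributed modulo $1$ for each
$m\geq3$, which we have not proved. Finally, our density results concern a
varying prime. They do not determine the distribution of $\xi(n)$ modulo a
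fixed prime.

\end{document}
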